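\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\dens}{dens}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title[The Carleson--Hunt theorem for mock Fourier series]
{The Carleson--Hunt theorem for mock Fourier series on Cantor measures}
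\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tang and Wu showed that, for the middle-fourth Cantor measure $\mu_{1/4}$
and its canonical spectrum $\Lambda_4$, the partial sums with $2^n$ terms of
a mock Fourier series obey a weak type $(1,1)$ maximal inequality. We treat
the full sequence of partial sums. Its maximal operator is bounded on $L^p$
for all $1<p<\infty$, it converges almost everywhere for
$f\in L\log L\log\log\log L$, and it diverges everywhere for some $f\in L^1$.
These results, and the inequality of Tang and Wu, are proved for every
Hadamard triple in $\R^d$ whose level sums converge uniformly on continuous
functions. This covers the spectra $\tau\Lambda_{2k}$ of $\mu_{1/(2k)}$ for
all odd $\tau$ with $|\tau|<2k-1$. The conclusions fail for every spectrum
$\tau\Lambda_4$ with $|\tau|>1$, and $\mu_{1/4}$ has a spectrum for which
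the series of an $L^2$ function diverges almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Write $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$. A set $\Lambda$ is a
{\it spectrum} of a probability measure $\mu$ on $\R^d$ if
$\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$.
Jorgensen and Pedersen \cite{JP98} found that for $k\ge2$ the singular
Bernoulli convolution $\mu_{1/(2k)}$, the law of $\sum_{j\ge1}\pm(2k)^{-j}$,
has the {\it canonical spectrum}
\[
\Lambda_{2k}=\Bigl\{\sum_{j=0}^{n-1}c_j(2k)^j:\ n\ge1,\ c_j\in\{0,k/2\}\Bigr\}.
\]

Their construction applies to any {\it Hadamard triple} $(R,B,L)$. This means
that $R$ is an expanding $d\times d$ integer matrix, that $B,L\subset\Z^d$
both contain $0$ and have $q\ge2$ elements, and that the matrix
$q^{-1/2}(e_l(R^{-1}b))_{b\in B,\,l\in L}$ is unitary. Let $\mu$ be the law
of $\sum_{j\ge1}R^{-j}b_j$, where the $b_j$ are independent and uniform on
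$B$, and let $K$ be its support. Enumerate $L=\{l_0=0,l_1,\dots,l_{q-1}\}$.
For an integer $m=\sum_jm_jq^j\ge0$ written in base $q$, put
\[
\lambda_m=\sum_{j\ge0}(R^{T})^jl_{m_j},\qquad \psi_m=e_{\lambda_m}.
\]
The $\psi_m$ are orthonormal in $L^2(\mu)$ \cite{JP98,Str00}. The
{\it partial sums} and the {\it level sums} of the mock Fourier series of
$f\in L^1(\mu)$ are
\[
T_Nf=\sum_{0\le m<N}\langle f,\psi_m\rangle\psi_m,\qquad S_nf=T_{q^n}f,
\]
and we set $T^*f=\sup_N|T_Nf|$ and $S^*f=\sup_n|S_nf|$. For odd $\tau$, an
affine change of variable turns $(\mu_{1/(2k)},\tau\Lambda_{2k})$ into the
pair generated by $(2k,\{0,1\},\{0,\tau k\})$. In that case $|\lambda_m|$
increases with $m$, so $T_N$ is the ordinary partial sum.

Strichartz \cite{Str00,Str06} discovered that the canonical spectra have the
following property, which the trigonometric system lacks:
\begin{equation}\tag{U}\label{U}
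S_nf\to f\ \text{ uniformly on $K$ for every } f\in C(K).
\end{equation}
For $k\ge3$ he also obtained $S_nf\to f$ a.e.\ for all $f\in L^1$; see
\cite{FTW22} for generalized Bernoulli convolutions. The remaining case
$k=2$ was settled by Tang and Wu \cite{TW26}, who proved that $S^*$ is of weak
type $(1,1)$. Their theorem has since been extended by Ai, Jiang and Lei.

\begin{thm}[\cite{AJL26a}]\label{thm:AJL}
Let $k\ge2$, let $\tau$ be odd, and put $a=\pi|\tau|/(2(2k-1))$. If
$|\tau|<2k-1$ and $\sum_{j\ge0}\sin(a(2k)^{-j})<1$, then
$(\mu_{1/(2k)},\tau\Lambda_{2k})$ satisfies \eqref{U} and $S^*$ is of weak
type $(1,1)$.
\end{thm}

In the negative direction, \eqref{U} fails for $17\Lambda_4$ by Dutkay, Han
and Sun \cite{DHS14}. For the same spectrum, Pan and Ai \cite{PA23} found an
$L^1$ function whose level sums diverge on a set of positive measure. Further
examples of pointwise divergence are given in \cite{AJL26b}.

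These results concern only the lacunary subsequence $N=q^n$, so they do not
say whether the series itself converges. For classical Fourier series this is
decided by the theorems of Carleson \cite{Car66}, Hunt \cite{Hunt68} and
Kolmogorov \cite{K26}.

\begin{ques}
For which $p$ does $T_Nf\to f$ almost everywhere for all $f\in L^p(\mu)$?
\end{ques}

We answer this question under the sole assumption \eqref{U}, and we show that
the same assumption implies the weak type inequality. For $N\ge1$ let $V(N)$
be the least number of terms in a representation $N=\sum_i\pm q^{n_i}$. Thus
$V(q^n)=1$.

\begin{thm}\label{thm:main}
Let $(R,B,L)$ be a Hadamard triple in $\R^d$ satisfying \eqref{U}.
\begin{enumerate}[\rm(i)]
\item The operator $f\mapsto\sup_N|T_Nf|/V(N)$, and in particular $S^*$, is
of weak type $(1,1)$. If $N_j\to\infty$ and $V(N_j)$ is bounded, then
$T_{N_j}f\to f$ a.e.\ for every $f\in L^1(\mu)$.
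\item For $1<p<\infty$ and $f\in L^p(\mu)$,
\[
\|T^*f\|_p\le C_p\|f\|_p,
\]
and $T_Nf\to f$ almost everywhere and in $L^p(\mu)$.
\item For $0\ne f\in L^2(\mu)$ and $\beta>0$,
\[
\mu(\{T^*f>\beta\})\le\frac C\beta\,\|f\|_1
\log\Bigl(e+\frac{\|f\|_2}{\|f\|_1}\Bigr).
\]
Moreover, $T_Nf\to f$ a.e.\ for every $f\in L\log L\log\log\log L(\mu)$.
\item There is $f\in L^1(\mu)$ with $T^*f(x)=\infty$ for every $x\in K$.
\end{enumerate}
\end{thm}

For Bernoulli convolutions we can also delete the sine condition from
Theorem~\ref{thm:AJL}. That condition excludes, for example, $2k=8$,
$\tau=5$.

\begin{thm}\label{thm:two}
Let $k\ge2$ and let $\tau$ be odd with $|\tau|<2k-1$. Then
$(\mu_{1/(2k)},\tau\Lambda_{2k})$ satisfies \eqref{U}, and hence all the
conclusions of Theorem~\ref{thm:main}. In particular they hold for
$(\mu_{1/4},\Lambda_4)$.
\end{thm}

At $|\tau|=2k-1$ the system is no longer complete (see \cite{AJL26b}). One
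might still hope for a Carleson--Hunt theorem, or at least its $L^2$ case, for
every spectrum. This is false.

\begin{thm}\label{thm:neg}
Let $\mu=\mu_{1/4}$.
\begin{enumerate}[\rm(i)]
\item If $\tau$ is odd, $|\tau|>1$ and $\tau\Lambda_4$ is a spectrum, then
there are $p>1$ and $f\in L^p(\mu)$ whose level sums with respect to
$\tau\Lambda_4$ are unbounded almost everywhere.
\item There are a spectrum $\Gamma\subset\{0,1,2,\dots\}$ and $f\in L^2(\mu)$
such that
\[
\sup_{N}\Bigl|\sum_{\gamma\in\Gamma,\ \gamma\le N}
\langle f,e_\gamma\rangle e_\gamma\Bigr|=\infty\quad\text{almost everywhere.}
\]
\end{enumerate}
\end{thm}

Thus, among the spectra $\tau\Lambda_4$, the theorem of Tang and Wu and the
Carleson--Hunt theorem each hold exactly when $\tau=\pm1$.

The proof of Theorem~\ref{thm:main} has two main steps. First we show that the
qualitative property \eqref{U} forces the tails of the Dirichlet kernel to
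decay exponentially in $L^1$. Then we carry out a time-frequency analysis,
using the notions of density and size of Fefferman \cite{Fef73} and Lacey and
Thiele \cite{LT00}. Unlike in the Walsh case \cite{Bil67,Sjo69}, the wave
packets have tails. Their decay may be far too slow for the usual tree
estimate, and we do not have the pointwise Calder\'on--Zygmund bounds assumed
in the Carleson theorem on metric spaces \cite{BDJST25}. We therefore attach
two tiles to each term, one where the coefficient is taken and one where the
term is evaluated. The former are sorted by size and the latter by density.

The class in Theorem~\ref{thm:main}(iii) is that of Antonov's theorem
\cite{Ant96}. We do not reach $L\log L$, which has recently been announced for
the circle \cite{OAI26}. We also leave open whether $T^*$ is bounded on $L^2$
for the spectra in Theorem~\ref{thm:neg}(i).

\textbf{Notation.} We write $|E|=\mu(E)$. Integrals and norms are taken with
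respect to $\mu$ unless indicated otherwise. The positive constants $C,c$
depend only on the triple.

\section{Localization of the Dirichlet kernel}

\subsection{Digit expansions and the kernel}

Under \eqref{U} the $\Z^d$-periodic functions $\psi_m$ separate the points of
$K$, so no two points of $K$ differ by a nonzero integer vector. Hence the
sets $R^{-1}(K+b)$, $b\in B$, are disjoint. This disjointness is evident for
the triples of Theorems~\ref{thm:two} and~\ref{thm:neg}, and we assume it from
now on.

Every $x\in K$ then has a unique digit sequence. The shift $\sigma$ of the
digits preserves $\mu$, and $\sigma x\equiv Rx\pmod{\Z^d}$. Let $I_n(x)$ be
the {\it cylinder} of points sharing their first $n$ digits with $x$. It has
measure $q^{-n}$ and {\it level} $\ell(I_n(x))=n$. A word $u\in B^n$
determines a cylinder containing the point $x_u=\sum_{j\le n}R^{-j}u_j$. Put
$\Delta=K-K$, and fix a norm on $\mathbb C^d$ in which
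$\rho:=\|R^{-1}\|<1$.

For a finite set $E$ of indices let $D_E=\sum_{m\in E}\psi_m$. The operator
$S_n$ has kernel $D_n(x-y)$, where
\[
D_n(t):=D_{[0,q^n)}(t)=q^n\prod_{j=0}^{n-1}m_L(R^jt),\qquad
m_L=\frac1q\sum_{l\in L}e_l.
\]
For $u,v\in B^n$ and $t\in\mathbb C^d$ set
\[
t_{uv}=x_u-x_v+R^{-n}t,\qquad U_{uv}(t)=q^{-n}D_n(t_{uv}).
\]
The map $t\mapsto t_{uv}$ sends $\Delta$ into itself. If $x,y$ begin with
$u,v$, then $D_n(x-y)=q^nU_{uv}(\sigma^nx-\sigma^ny)$. If $u=u'u''$ and
$v=v'v''$ are split at the same place, the periodicity of $m_L$ gives
\begin{equation}\label{eq:cocycle}
t_{uv}=(t_{u''v''})_{u'v'},\qquad
U_{uv}(t)=U_{u'v'}(t_{u''v''})\,U_{u''v''}(t).
\end{equation}
Furthermore,
\begin{equation}\label{eq:unitary}
\sum_{v\in B^n}|U_{uv}(t)|^2=1\quad(t\in\R^d),\qquad U_{uv}(0)=\delta_{uv}.
\end{equation}
The first identity follows from the Hadamard condition when $n=1$, and then
from \eqref{eq:cocycle} for all $n$. It implies the second, since
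$U_{uu}(0)=1$. The second identity says that the matrix
$q^{-n/2}(\psi_m(x_v))_{m<q^n,\,v\in B^n}$ is unitary.

We shall work with the majorant
\[
H_n(x,y)=\max\{|D_n(x'-y')|:\ x'\in I_n(x),\ y'\in I_n(y)\}.
\]
It is symmetric, it is constant on level-$n$ cylinders in each variable, and
it equals $q^n$ when $y\in I_n(x)$. By \eqref{eq:cocycle}, for $j\le n$,
\begin{equation}\label{eq:Hprod}
H_n(x,y)\le H_j(x,y)H_{n-j}(\sigma^jx,\sigma^jy),\qquad H_{j+1}\le qH_j.
\end{equation}

\subsection{Uniform convergence and exponential decay}

For $u\in B^n$, $n\ge1$, and $t\in\Delta$ put
\[
\varepsilon(u,t)=\sum_{v\in B^n,\ v_1\ne u_1}|U_{uv}(t)|.
\]

\begin{prop}\label{prop:loc}
Each of the following conditions is equivalent to \eqref{U}.
\begin{enumerate}
\item[\rm(D)] There is $\theta<1$ with $\varepsilon(u,t)\le C\theta^n$ for all
$n\ge1$, $u\in B^n$ and $t\in\Delta$.
\item[\rm(L)] There are $A$ and $\theta<1$ such that, for $x\in K$ and
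$0\le j\le n$,
\[
\int H_n(x,y)\dd\mu(y)\le A,\qquad
\int_{K\setminus I_j(x)}H_n(x,y)\dd\mu(y)\le A\theta^{n-j}.
\]
\end{enumerate}
\end{prop}

To pass from integrals to suprema we use an inequality of Doeblin--Fortet
type. Choose open balls $\mathbb B'\Subset\mathbb B$ in $\mathbb C^d$, centred
at $0$, such that $\mathbb B'$ contains $\Delta$ and
$R^{-1}(\mathbb B+B-B)$. For an entire function $F$, let $[F]$ be the infimum
of $\sup_{\mathbb B}|G|$ over all holomorphic $G$ on $\mathbb B$ that agree
with $F$ on $\Delta$. Define $[F]'$ likewise with $\mathbb B'$. By Cauchy's
estimates, the supremum and the Lipschitz constant of $F$ on $\Delta$ are at
most $C[F]$. Let $\nu$ be the image of $\mu\times\mu$ under
$(x,y)\mapsto x-y$. Its support is $\Delta$.

\begin{lem}\label{lem:DF}
For $u,v\in B^n$ and $b\in B$,
\begin{equation}\label{eq:DF}
\sum_{b'\in B}[U_{ub,vb'}]\le\frac12[U_{uv}]+C\int|U_{uv}|\dd\nu.
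\end{equation}
Consequently, if $\int|D_n(x-y)|\dd\mu(y)$ is bounded in $n$ and $x\in K$,
then $\sum_v[U_{uv}]$ is bounded over all words $u$.
\end{lem}

\begin{proof}
For each $\epsilon>0$ there is $C_\epsilon$ such that
$[F]'\le\epsilon[F]+C_\epsilon\int|F|\dd\nu$ for all $F$. Otherwise there
would be uniformly bounded holomorphic functions $G_i$ on $\mathbb B$ with
$[G_i]'=1$ and $\int|G_i|\dd\nu\to0$. By Montel's theorem a subsequence
converges uniformly on $\mathbb B'$ to a holomorphic $G$, which vanishes on
$\Delta$. Then $[G_i]'\le\sup_{\mathbb B'}|G_i-G|\to0$, a contradiction.

By \eqref{eq:cocycle}, $U_{ub,vb'}(t)=U_{uv}(t_{bb'})\,m_L(t_{bb'})$. The map
$t\mapsto t_{bb'}$ sends $\mathbb B$ into $\mathbb B'$ and $\Delta$ into
$\Delta$, so $[U_{ub,vb'}]\le C[U_{uv}]'$. A small $\epsilon$ now gives
\eqref{eq:DF}. Finally, $\sum_v\int|U_{uv}|\dd\nu$ is the mean of
$\int|D_n(x-y)|\dd\mu(y)$ over the cylinder of $u$. The last assertion follows
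by summing \eqref{eq:DF} over $v$ and using induction on $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
Since $S_n1=1$, condition (L) makes $D_n$ an approximate identity, and so it
implies \eqref{U}.

Let $u^{(i)}$ denote the last $i$ letters of $u\in B^n$. Consider the words
$v$ whose first disagreement with $u$ is at position $n-i+1$. By
\eqref{eq:cocycle} and \eqref{eq:unitary}, for $t\in\Delta$ these words satisfy
\begin{equation}\label{eq:first}
\sum_v|U_{uv}(t)|\le\varepsilon(u^{(i)},t),\qquad |t_{uv}|\le C\rho^{n-i}.
\end{equation}

(D)$\Rightarrow$(L). We may assume $\theta>1/2$. Write $\sum^{(j)}$ for the
sum over those $v$ that differ from $u$ within the first $j$ letters. By
\eqref{eq:first}, $\sum^{(j)}|U_{uv}(t)|\le C\theta^{n-j}$. The case $j=n$
shows that $\int|D_n(x-y)|\dd\mu(y)\le C$, so $\sum_v[U_{uv}]\le C$ by
Lemma~\ref{lem:DF}. This gives the first bound in (L). Next fix $j$, and let
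$a_n=\max_{u\in B^n}\sum^{(j)}[U_{uv}]$ for $n\ge j$. Then $a_j\le C$, and
$a_{n+1}\le a_n/2+C\theta^{n-j}$ by \eqref{eq:DF}. Hence
$a_n\le C\theta^{n-j}$, which gives the second bound.

\eqref{U}$\Rightarrow$(D). The uniform boundedness principle and
Lemma~\ref{lem:DF} give $\sum_v[U_{uv}]\le C$. Since $U_{uv}(0)=\delta_{uv}$,
it follows that for $t\in\Delta$
\begin{equation}\label{eq:lip}
\begin{gathered}
z(u,t):=\sum_v|U_{uv}(t)|\le C,\qquad \sum_{v\ne u}|U_{uv}(t)|\le C|t|,\\
w(u,t):=\sum_v|U_{uv}(t)|\,|t_{uv}|\le C|t|.
\end{gathered}
\end{equation}
The functions $q^{-r}|D_r(x-y)|$ are non-increasing in $r$. For $x\ne y$ they
are eventually less than $1$, because the $\psi_m$ separate points. By
compactness there are $r$ and $c$ such that $q^{-r}|D_r(x-y)|\le1-c$ whenever
$x$ and $y$ have different first digits.

Fix $u\in B^n$ and $t\in\Delta$, and let $z_m,w_m,\varepsilon_m$ be the values
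of $z,w,\varepsilon$ at $(u^{(m)},t)$. For $r\le m\le n$ write
$u^{(m)}=u'u''$ with $u'\in B^r$. Then \eqref{eq:cocycle} and
\eqref{eq:unitary} yield
\[
z_m-z_{m-r}=\sum_{v',v''}|U_{u''v''}(t)|\,|U_{u'v'}(t_{u''v''})|
\bigl(1-|U_{u'v'}(t_{u''v''})|\bigr)\ge c\,\varepsilon_m.
\]
The $z_m$ are bounded, so $\sum_{m\le n}\varepsilon_m\le C$. By
\eqref{eq:first}, $w_m\le C\rho^m+C\sum_{i\le m}\rho^{m-i}\varepsilon_i$, and
therefore $\sum_{m\le n}w_m\le C$. On the other hand, \eqref{eq:cocycle} and
the last bound in \eqref{eq:lip} give $w_n\le Cw_m$ for every $m\le n$. Hence
$w(u,t)\le C/n$.

Now separate the term $v=u$ and apply the Cauchy--Schwarz inequality and
\eqref{eq:lip} to the rest:
\[
\sum_v|U_{uv}(t)|\,|t_{uv}|^{1/2}\le\bigl(\rho^{n/2}+Cn^{-1/2}\bigr)|t|^{1/2}.
\]
The factor in parentheses is bounded, and it is at most $1/2$ for some
$n=n_0$. Iterating with \eqref{eq:cocycle}, we see that the left side is at
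most $C2^{-n/n_0}$ for all $n$. Since $|t_{uv}|\ge c$ when $u_1\ne v_1$, (D)
follows.
\end{proof}

\subsection{Two digits}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We verify (D) for $(R,\{0,1\},\{0,\tau R/2\})$, where $R=2k$ and
$|\tau|\le R-3$. For $t\in\Delta$ let $s=\pi|\tau t|/2$, so that
\[
0\le s\le a:=\frac{\pi|\tau|}{2(R-1)}\le\frac\pi2-\frac\pi{R-1}.
\]
Then $|U_{bb'}(t)|$ is $\cos s$ if $b=b'$ and $\sin s$ otherwise. Put
$h(t)=Rs/(R-2)$ if $s\le a/R$, and $h(t)=1$ otherwise. We have $h\le1$ and
$t_{bb}=t/R$, so
\[
\sum_{b'}|U_{bb'}(t)|\,h(t_{bb'})\le\frac{s\cos s}{R-2}+\sin s.
\]
For $s\le a/R$ the right side is at most $(1-1/R)h(t)$. It is less than $1$ on
all of $[0,a]$, because
\[
\frac s{R-2}<\frac\pi{2(R-1)}\le\frac\pi4-\frac s2
\le\tan\Bigl(\frac\pi4-\frac s2\Bigr)=\frac{1-\sin s}{\cos s}.
\]
So it is at most $\theta h(t)$ for some $\theta<1$, and \eqref{eq:cocycle}
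gives $\sum_v|U_{uv}(t)|h(t_{uv})\le\theta^n$. Since $h(t_{uv})\ge c$ when
$u_1\ne v_1$, (D) holds.
\end{proof}

\section{The positive maximal operator}

In Sections 3--5 we assume \eqref{U}, and hence (L). Write
\[
H_nf(x)=\int H_n(x,y)f(y)\dd\mu(y),\qquad \cM f=\sup_{n\ge0}H_n|f|.
\]
By (L) and symmetry, for every cylinder $J$,
\begin{equation}\label{eq:tail}
\sum_{n\ge\ell(J)}H_n\one_{J^c}\le C\ \text{ on }J,\qquad
\sum_{n\ge\ell(J)}\int_{J^c}H_n(|f|\one_J)\le C\int_J|f|.
\end{equation}
Let $O$ be a union of cylinders and let $\alpha>0$. We call $(O,\alpha)$
{\it admissible for $f$} if every cylinder $I\not\subset O$ satisfies
\begin{equation}\label{eq:adm}
H_{\ell(I)}|f|\le\alpha\ \text{ on }I,\qquad
\sum_{n\ge\ell(I)}\int_IH_n(|f|\one_{I^c})\le\alpha|I|.
\end{equation}
For example, $(\varnothing,C)$ is admissible when $|f|\le1$. As in
\cite{TW26}, the weak type estimate comes from a Calder\'on--Zygmund
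decomposition along cylinders.

\begin{lem}\label{lem:CZ}
For $f\in L^1(\mu)$ and $\alpha>0$ there is an admissible pair $(O,\alpha)$
with $|O|\le C_0\|f\|_1/\alpha$. Consequently $\cM$ is of weak type $(1,1)$
and bounded on $L^2(\mu)$.
\end{lem}

\begin{proof}
We may assume $f\ge0$. Let $J$ run over the maximal cylinders on which the
mean of $f$ exceeds $\alpha$, and set
\[
\Psi=\sum_J\sum_{n\ge\ell(J)}\one_{J^c}H_n(f\one_J).
\]
Then $\|\Psi\|_1\le C\|f\|_1$ by \eqref{eq:tail}. Let $O$ be the union of all
cylinders on which the mean of $f$ or of $\Psi$ exceeds $\alpha$. Thus
$|O|\le C\|f\|_1/\alpha$.

The function $f-\sum_{\ell(J)\le n}f\one_J$ has mean at most $\alpha$ on every
level-$n$ cylinder. If $I\not\subset O$, each $J$ is either disjoint from $I$
or strictly contained in $I$. Therefore, on $I$,
\[
H_{\ell(I)}f\le A\alpha+\Psi,\qquad
\sum_{n\ge\ell(I)}H_n(f\one_{I^c})
\le\alpha\sum_{n\ge\ell(I)}H_n\one_{I^c}+\Psi\le C\alpha+\Psi.
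\]
Average over $I$, recalling that $H_{\ell(I)}f$ is constant there. This gives
\eqref{eq:adm} with $C\alpha$ in place of $\alpha$, and it remains to rescale
$\alpha$.

Since $\cM f\le\alpha$ off $O$, the operator $\cM$ is of weak type $(1,1)$. It
is bounded on $L^\infty$ by (L), and hence on $L^2$ by interpolation.
\end{proof}

\section{Tiles and tree estimates}

\subsection{The model sum}

A {\it $q$-adic interval} is a set of integers $\omega=[aq^n,(a+1)q^n)$, with
integers $a,n\ge0$. Let $P_\omega f=\sum_{m\in\omega}\langle f,\psi_m\rangle
\psi_m$. Since $D_\omega=\psi_{aq^n}D_n$,
\begin{equation}\label{eq:Pomega}
|D_\omega|=|D_n|,\qquad |P_\omega f|\le H_n|f|.
\end{equation}
For $n\ge1$, let $\omega^0,\dots,\omega^{q-1}$ be the children of $\omega$
from left to right. By considering the smallest $q$-adic interval containing
both $m$ and $N$, we obtain
\begin{equation}\label{eq:TN}
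T_Nf=\sum_{0\le i<j<q}\ \sum_{\omega:\,N\in\omega^j}P_{\omega^i}f.
\end{equation}
Fix one pair $i<j$, and write $\omega^-=\omega^i$ and $\omega^+=\omega^j$. Fix
also $f\in L^2(\mu)$, an integer $n_*\ge1$, a measurable integer-valued
function $N:K\to[0,q^{n_*})$, and a function $g$ with $|g|\le\one_G$, where
$|G|>0$. No constant will depend on these choices.

A {\it tile} of level $n$ is a pair $s=(I_s,\omega_s)$, where $I_s$ is a
level-$n$ cylinder and $\omega_s\subset[0,q^{n_*})$ is a $q$-adic interval of
length $q^{n+1}$. The set $\cP$ of all tiles is finite. Let $x_s=x_u$, where
$u$ is the word of $I_s$, and put
\[
\phi_s(x)=|I_s|^{1/2}D_{\omega_s^-}(x-x_s),\qquad c_s=\langle f,\phi_s\rangle.
\]
By \eqref{eq:unitary}, the $q^n$ functions $\phi_s$ with $\omega_s=\omega$ form
an orthonormal basis of the range of $P_{\omega^-}$. So the inner sum in
\eqref{eq:TN}, with $N=N(x)$, equals
\begin{equation}\label{eq:model}
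\sum_{s\in\cP}c_s\phi_s(x)\one_{\{N(x)\in\omega_s^+\}}.
\end{equation}
For a tile $s$ of level $n$ and any $h\in L^1(\mu)$,
\begin{equation}\label{eq:packet}
\langle h,\phi_s\rangle=|I_s|^{1/2}P_{\omega_s^-}h(x_s),\qquad
|\phi_s|\le|I_s|^{-1/2}H_n\one_{I_s}.
\end{equation}

Write $s\le t$ if $I_s\subset I_t$ and $\omega_s\supset\omega_t$. Incomparable
tiles have disjoint rectangles $I\times\omega$. A set of tiles is {\it convex}
if it contains every tile lying between two of its members. A {\it tree with
top $(I,\xi)$}, where $I$ is a cylinder and $\xi\ge0$ is an integer, is a set
of tiles $s$ with $I_s\subset I$ and $\xi\in\omega_s$. It is {\it lacunary} if
$\xi\in\omega_s^+$ for all its tiles.

In a lacunary tree $\cT$, the intervals $\omega_s^-$ of different levels are
disjoint, so the $\phi_s$ are orthonormal. Let $h=\sum_{s\in\cT}c_s\phi_s$, and
let $h_{<n}$ be the part of this sum with levels less than $n$. Then
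$h_{<n}=P_\omega h$, where $\omega$ is the $q$-adic interval of length $q^n$
containing $\xi$. By \eqref{eq:Pomega},
\begin{equation}\label{eq:trunc}
\sup_J|h_{<n}|\le\inf_J\cM h\qquad\text{for every cylinder $J$ with }
\ell(J)\ge n.
\end{equation}

For $\cS\subset\cP$ and $v\in\cP$ define
\begin{gather*}
\size(\cS)=\sup_{I,\xi}\Bigl(\frac1{|I|}
\sum_{s\in\cS:\ I_s\subset I,\ \xi\in\omega_s^+}|c_s|^2\Bigr)^{1/2},\\
\dens(v)=\max_{t\ge v}\frac1{|I_t|}\int_{I_t\cap\{N\in\omega_t\}}|g|.
\end{gather*}
If $\size(\cS)\le\eta$, then every $s\in\cS$ of level $n$ satisfies
\begin{equation}\label{eq:single}
|c_s|\le\eta|I_s|^{1/2},\qquad |c_s\phi_s|\le\eta H_n\one_{I_s}.
\end{equation}

\subsection{Two size lemmas}

The selection in the first lemma is that of \cite{LT00}.

\begin{lem}\label{lem:size}
If $\size(\cS)\le\eta$, then $\cS$ is the disjoint union of a set of size at
most $\eta/2$ and of trees whose tops $(I_i,\xi_i)$ satisfy
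$\sum_i|I_i|\le C\eta^{-2}\|f\|_2^2$.
\end{lem}

\begin{proof}
Consider the pairs $(I,\xi)$ for which the remaining tiles with $I_s\subset I$
and $\xi\in\omega_s^+$ satisfy $\sum|c_s|^2>\eta^2|I|/4$. Choose such a pair
$(I_i,\xi_i)$ with $\xi_i$ least, and call its lacunary tree $\cT_i$. Remove
all remaining tiles with $I_s\subset I_i$ and $\xi_i\in\omega_s$, and repeat as
long as possible. The $\xi_i$ are non-decreasing, and the final remainder has
size at most $\eta/2$.

Suppose that $s\in\cT_i$, $s'\in\cT_j$ and
$\omega_s^-\subsetneq\omega_{s'}^-$. Then
$\xi_i\in\omega_s\subset\omega_{s'}^-$, so $\xi_i<\xi_j$ and $i<j$. The tile
$s'$ survived step $i$ and has higher level than $s$, so
$I_{s'}\cap I_i=\varnothing$. Moreover, for fixed $s$ the cylinders $I_{s'}$
of all such $s'$ are pairwise disjoint. Indeed, two of these tiles either have
the same frequency interval, or the preceding argument applies to them. If $s$
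has level $n$, then \eqref{eq:packet} and \eqref{eq:single} give
\[
\sum_{s'}|c_sc_{s'}\langle\phi_s,\phi_{s'}\rangle|
\le\eta\sum_{s'}|I_{s'}|\,|c_s\phi_s(x_{s'})|
\le\eta^2\int_{I_i^c}H_n\one_{I_s}.
\]
By \eqref{eq:tail}, the sum of this over $s\in\cT_i$ is at most
$C\eta^2|I_i|$. Distinct tiles whose intervals $\omega^-$ are equal or disjoint
have orthogonal packets.

Let $h=\sum c_s\phi_s$ and $X=\sum|c_s|^2$, both sums being over
$\bigcup_i\cT_i$. We have shown that
$\|h\|_2^2\le X+C\eta^2\sum_i|I_i|\le CX$. Since $X=\langle f,h\rangle$, it
follows that $X\le C\|f\|_2^2$. Finally, $\eta^2\sum_i|I_i|\le4X$.
\end{proof}

\begin{lem}\label{lem:local}
If $(O,\alpha)$ is admissible for $f$, then
$\size(\{s:I_s\not\subset O\})\le C\alpha$.
\end{lem}

\begin{proof}
By \eqref{eq:packet} and \eqref{eq:adm}, these tiles satisfy
\eqref{eq:single} with $\eta=\alpha$. Let $\cT$ be a nonempty lacunary tree of
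such tiles with top $(I,\xi)$, and let $h=\sum_{s\in\cT}c_s\phi_s$. Then
$I\not\subset O$, so \eqref{eq:adm} gives
\[
\int_{I^c}|fh|\le\alpha\sum_{n\ge\ell(I)}\int_{I^c}|f|\,H_n\one_I
\le\alpha^2|I|.
\]
Partition $I$ into the maximal cylinders $J$ that contain no $I_s$, $s\in\cT$.
The parent of $J$ is not contained in $O$, so $\int_J|f|\le q\alpha|J|$ by
\eqref{eq:adm}. Tiles of $\cT$ of level at least $\ell(J)$ have
$I_s\subset J^c$, and by \eqref{eq:tail} they contribute at most $C\alpha$ to
$h$ on $J$. With \eqref{eq:trunc} we get
$\sup_J|h|\le C\alpha+\inf_J\cM h$. Hence
\[
\|h\|_2^2=\langle f,h\rangle\le C\alpha^2|I|+C\alpha\int_I\cM h
\le C\alpha^2|I|+C\alpha|I|^{1/2}\|h\|_2,
\]
and so $\sum_{s\in\cT}|c_s|^2=\|h\|_2^2\le C\alpha^2|I|$.
\end{proof}

\subsection{The tree estimate}

For two sets of tiles $\cS$ and $\cV$ put
\[
F_{\cS,\cV}=\sum_{v\in\cV}\one_{I_v\cap\{N\in\omega_v^+\}}
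\sum_{s\in\cS:\ \omega_s=\omega_v}c_s\phi_s,\qquad
\cB(\cS,\cV)=\int gF_{\cS,\cV}.
\]
Both are additive in $\cS$ and in $\cV$, and $F_{\cP,\cP}$ is the sum
\eqref{eq:model}.

\begin{lem}\label{lem:tree}
Let $\size(\cS)\le\eta$, and let $\cV$ be a convex tree with top $(I,\xi)$
whose tiles have density at most $\delta$. Then
$|\cB(\cS,\cV)|\le C\eta\delta|I|$.
\end{lem}

\begin{proof}
Assume $\cV\ne\varnothing$. The function $F=F_{\cS,\cV}$ vanishes off $I$. Let
$\omega_n$, $n\ge-1$, be the $q$-adic interval of length $q^{n+1}$ containing
$\xi$. For $x\in I$, the set $Z(x)=\{n:(I_n(x),\omega_n)\in\cV\}$ is an
interval of integers, by convexity, and
\[
F(x)=\sum_{n\in Z(x)}\one_{\{N(x)\in\omega_n^+\}}
\sum_{s\in\cS:\ \omega_s=\omega_n}c_s\phi_s(x).
\]
If $\xi\notin\omega_n^+$, then
$\omega_n^+\subset\omega_n\setminus\omega_{n-1}$. So at most one such $n$
contributes, and its contribution is at most $A\eta$ by \eqref{eq:single}. If
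$\xi\in\omega_n^+$, then $\omega_n^+=\omega_{n-1}$, and the condition
$N(x)\in\omega_{n-1}$ is just a lower bound on $n$. For these $n$, the tiles
with $I_s\not\subset I$ contribute at most
$\eta\sum_{n\ge\ell(I)}H_n\one_{I^c}(x)\le C\eta$ in total. What remains is
either zero or $h_{<b+1}(x)-h_{<a}(x)$ for some $a,b\in Z(x)$, where
\[
h=\sum_{s\in\cS:\ I_s\subset I,\ \xi\in\omega_s^+}c_s\phi_s,\qquad
\|h\|_2\le\eta|I|^{1/2}.
\]

Partition $I$ into the maximal cylinders $J$ that contain no $I_v$, $v\in\cV$.
For $x\in J$, all elements of $Z(x)$ are less than $\ell(J)$. By
\eqref{eq:trunc}, $|F|\le C\eta+2\inf_J\cM h$ on $J$. Also $F(x)\ne0$ implies
$N(x)\in\omega_{\ell(J)-1}$. The parent $J'$ of $J$ contains some $I_v$ with
$v\in\cV$, and then $(J',\omega_{\ell(J)-1})\ge v$. Hence
$\int_{J\cap\{F\ne0\}}|g|\le q\delta|J|$. Summing over $J$ and using
Lemma~\ref{lem:CZ},
\[
|\cB(\cS,\cV)|\le q\delta\int_I(C\eta+2\cM h)\le C\eta\delta|I|.\qedhere
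\]
\end{proof}

\begin{prop}\label{prop:form}
If $\size(\cS)\le\eta_0$, then
\[
|\cB(\cS,\cP)|\le C\eta_0|G|
\log\Bigl(1+\frac{\|f\|_2}{\eta_0|G|^{1/2}}\Bigr).
\]
\end{prop}

\begin{proof}
Iterate Lemma~\ref{lem:size}. Apart from tiles with $c_s=0$, this splits $\cS$
into sets $\cS_\eta$, $\eta=\eta_0,\eta_0/2,\dots$, where $\cS_\eta$ has size
at most $\eta$ and is a disjoint union of trees with
$\sum_i|I_i|\le C\eta^{-2}\|f\|_2^2$. For $\delta=1,\frac12,\dots$ let
$\cV_\delta=\{v:\delta/2<\dens(v)\le\delta\}$. This set is convex, because
density is monotone. Tiles of density zero contribute nothing. We claim that
\begin{equation}\label{eq:min}
|\cB(\cS_\eta,\cV_\delta)|\le
C\min\bigl(\eta|G|,\ \delta\eta^{-1}\|f\|_2^2\bigr).
\end{equation}

Let $t_1,t_2,\dots$ be the maximal tiles among those with
$\int_{I_t\cap\{N\in\omega_t\}}|g|>\delta|I_t|/2$. Their rectangles are
disjoint, so $\sum_i|I_{t_i}|\le2|G|/\delta$. Assign each $v\in\cV_\delta$ to
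the first $t_i$ with $v\le t_i$. The tiles assigned to $t_i$ form a convex tree
with top cylinder $I_{t_i}$. Lemma~\ref{lem:tree} now gives the first bound in
\eqref{eq:min}.

For the second bound, let $\cT$ be one of the trees of $\cS_\eta$, with top
$(I,\xi)$. Only tiles $v$ with $\xi\in\omega_v$ and level $n\ge\ell(I)$
contribute to $\cB(\cT,\cV_\delta)$. Those with $I_v\subset I$ form a convex
tree, and contribute at most $C\eta\delta|I|$ by Lemma~\ref{lem:tree}. For each
of the others, $I_v\subset I^c$, and the sum over $s$ is bounded by
$\eta H_n\one_I$, which is constant on $I_v$. Together they contribute at most
\[
\eta\delta\sum_{n\ge\ell(I)}\int_{I^c}H_n\one_I\le C\eta\delta|I|.
\]
Summing over the trees completes the proof of \eqref{eq:min}.

The sum of \eqref{eq:min} over $\eta$ is at most
$C\min(\eta_0|G|,\ \delta^{1/2}|G|^{1/2}\|f\|_2)$. To sum over $\delta$, use
$\sum_{j\ge0}\min(X,2^{-j/2}Y)\le CX\log(1+Y/X)$.
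\end{proof}

\section{Proof of the main theorem}

\begin{prop}\label{prop:key}
Let $(O,\alpha)$ be admissible for $f\in L^2(\mu)$, and let $|G|>0$. Then
\[
\int_{G\setminus O}T^*f\le C\alpha|O|+C\alpha|G|
\log\Bigl(1+\frac{\|f\|_2}{\alpha|G|^{1/2}}\Bigr).
\]
\end{prop}

\begin{proof}
We may assume $O\ne K$. By monotone convergence and \eqref{eq:TN}, it suffices
to bound $\cB(\cP,\cP)$ when $|g|\le\one_{G\setminus O}$.
Lemma~\ref{lem:local} and Proposition~\ref{prop:form} deal with the tiles $s$
such that $I_s\not\subset O$.

For the other tiles we use $|c_s\phi_s|\le H_n(\one_{I_s}H_n|f|)$, which
follows from \eqref{eq:packet}. Given $x$ and $I_s$, at most one $\omega_s$ has
$N(x)\in\omega_s^+$. So, with $J$ running over the maximal cylinders in $O$,
these tiles contribute at most
\[
\sum_J\sum_{n\ge\ell(J)}\int_{J^c}H_n(\one_JH_n|f|)
\le A\sum_J\sum_{n\ge\ell(J)}\theta^{n-\ell(J)}\int_JH_n|f|.
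\]
Let $x\in J$ and $j=\ell(J)$. By \eqref{eq:Hprod}, (L), and \eqref{eq:adm}
applied to the parent of $J$,
\[
\int_JH_n|f|\le A|J|\,H_j|f|(x)\le Aq|J|\,H_{j-1}|f|(x)\le Aq\alpha|J|.
\]
The contribution is therefore at most $C\alpha|O|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)--(iii)}]
By a {\it polynomial} we mean a finite linear combination of the $\psi_m$. By
\eqref{U}, polynomials are dense in $L^p(\mu)$ for $p<\infty$, and each is
fixed by $T_N$ for large $N$. So in (i) and (ii) convergence follows from the
maximal inequality.

(i) Write $N=\sum_{i\le V(N)}\pm q^{n_i}$ with $n_1\ge n_2\ge\cdots$, and let
$N_i$ be the sum of the first $i$ terms. Then $N_{i-1}$ and $N_i$ are adjacent
multiples of $q^{n_i}$. With $T_m=0$ for $m\le0$, the operator
$T_{N_i}-T_{N_{i-1}}$ is thus $0$ or $\pm P_\omega$ for a $q$-adic interval
$\omega$. By \eqref{eq:Pomega}, $|T_Nf|\le V(N)\cM f$, and Lemma~\ref{lem:CZ}
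applies.

(iii), first assertion. Let $G=\{T^*f>\beta\}$ have positive measure. Apply
Lemma~\ref{lem:CZ} with $\alpha=2C_0\|f\|_1/|G|$, so that $|O|\le|G|/2$.
Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:log}
\beta|G|\le C\|f\|_1\log\Bigl(e+\frac{|G|^{1/2}\|f\|_2}{\|f\|_1}\Bigr).
\end{equation}
As $|G|\le1$, this proves the inequality.

(ii) Let $f=\one_E$ and $G=\{T^*f>\beta\}$. If $|G|\ge|E|$, then
\eqref{eq:log} gives $\beta|G|\le C|E|\log(e+|G|/|E|)$. If $0<|G|<|E|$, then
Proposition~\ref{prop:key} with the pair $(\varnothing,C)$ gives
$\beta|G|\le C|G|\log(e+|E|/|G|)$. In both cases
\[
\beta|G|\le C_p|E|^{1/p}|G|^{1-1/p}\qquad(1<p<\infty).
\]
So $T^*$ is of restricted weak type $(p,p)$ for all $1<p<\infty$. The
Marcinkiewicz interpolation theorem for restricted weak type gives (ii).

(iii), second assertion. Put $M_0=0$ and $M_j=2^{2^j}$ for $j\ge1$. Let
$f_j=f\one_{\{M_{j-1}<|f|\le M_j\}}$. Since $x\log(e+M_j/x)$ increases with
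$x$, we may replace $\|f_j\|_1$ by $\|f_j\|_1+4^{-j}$ in the first assertion.
This gives
\[
|\{T^*f_j>\beta\}|\le a_j/\beta,\qquad a_j=C(2^j\|f_j\|_1+2^{-j}).
\]
Hence $\int\min(1,T^*f_j)\le(j+1)^{-2}+2a_j\log(j+1)$. For
$f\in L\log L\log\log\log L$ the right side is summable, so
$\sum_jT^*f_j<\infty$ a.e. Applying (ii) to $f_1+\dots+f_m$, we obtain
\[
\limsup_{N\to\infty}|T_Nf-f|\le\sum_{j>m}(T^*f_j+|f_j|)\quad\text{a.e.},
\]
and the right side tends to $0$ a.e.\ as $m\to\infty$.
\end{proof}

\begin{rem}
In \cite{AJL26a} each frequency digit may carry a sign depending on its
position. The signed systems are orthonormal and have the same $|D_\omega|$,
so (L) holds for them and implies \eqref{U}. The proofs of
Theorem~\ref{thm:main}{\rm(i)--(iii)} therefore apply to them without change,
in the whole range $|\tau|<2k-1$. For the Walsh analogue of part {\rm(i)}, see
\cite{Kon93}.
\end{rem}

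For (iv) we follow Kolmogorov's idea of using point masses with independent
phases. Divergence on a set of positive measure is a general feature of
uniformly bounded orthonormal systems, by Bochkarev's theorem \cite{Boc75}.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(iv)}]
Let $n\ge2$ be even, let $N=1+q^2+\dots+q^{n-2}$, and put $Q=D_{[0,N)}$. We
first show that
\begin{equation}\label{eq:leb}
q^{-n}\sum_{v\in B^n}|Q(x-x_v)|\ge cn\qquad(x\in K).
\end{equation}
For even $j<n$, let $\omega$ be the $q$-adic interval of length $q^{j+1}$
containing $N$, and set $W_j=q^{-j}(D_{\omega^0}-D_{\omega^1})$. The interval
$[0,N)$ contains all of $\omega^0$ and at most a third of $\omega^1$. Since
the matrix $q^{-n/2}(\psi_m(x_v))$ is unitary,
\[
q^{-n}\sum_vQ(x-x_v)\overline{W_j(x-x_v)}\ge\frac23.
\]
We have $|W_j|=q^{-j}|D_j|\,|1-\psi_{q^j}|$, and in particular $W_j(0)=0$.
Suppose $x,y\in K$ first differ at digit $i+1$. For $j\le i$ we have
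$|1-\psi_{q^j}(x-y)|\le C\rho^{i-j}$. For $j>i$, (L) gives
$q^{-j}|D_j(x-y)|\le A\theta^{j-i-1}$. Thus $\sum_j|W_j(x-y)|\le C$, and
summing the last display over $j$ gives \eqref{eq:leb}.

Choose $b\in B$ with $\zeta:=e_{l_1}(R^{-1}b)\ne1$. Given a large $r$, assign
to the words $v\in B^n$ distinct integers $j_v\in\{n+r,n+2r,\dots\}$, and let
$m>\max_vj_v$. Put
\[
y_v=x_v+R^{-j_v-1}b\in K,\qquad \varphi(x)=q^{-n}\sum_vD_m(x-y_v).
\]
Then $\|\varphi\|_1\le A$. For $E\subset B^n$ let $m_E=\sum_{v\in E}q^{j_v}$.
The number $\psi_{q^{j_w}}(y_v)$ equals $1$ if $j_w>j_v$, equals $\zeta$ if
$w=v$, and tends to $1$ as $r\to\infty$ if $j_w<j_v$. Moreover,
\[
(T_{m_E+N}-T_{m_E})\varphi(x)
=\psi_{m_E}(x)\,q^{-n}\sum_v\overline{\psi_{m_E}(y_v)}\,Q(x-y_v).
\]
As $r\to\infty$, the modulus of this tends uniformly to
\[
q^{-n}\Bigl|\sum_vQ(x-x_v)+(\bar\zeta-1)\sum_{v\in E}Q(x-x_v)\Bigr|.
\]
For each $x$ there is a set $E$ with
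$|\sum_{v\in E}Q(x-x_v)|\ge\frac14\sum_v|Q(x-x_v)|$. Comparing this $E$ with
the empty set and using \eqref{eq:leb}, we find that $T^*\varphi\ge cn$ on all
of $K$ when $r$ is large.

So there are polynomials $\varphi_i$ with $\|\varphi_i\|_1\le A$ and
$T^*\varphi_i\ge i^3$ on $K$. Choose $m_1<m_2<\cdots$ such that the indices
occurring in $\varphi_i$ are less than $q^{m_i}$, and let
$f=\sum_ii^{-2}\psi_{q^{m_i}}\varphi_i\in L^1(\mu)$. The summands occupy the
disjoint index intervals $[q^{m_i},2q^{m_i})$. Hence
$2T^*f\ge i^{-2}T^*\varphi_i\ge i$ on $K$ for every $i$.
\end{proof}

\section{Other spectra of the middle-fourth Cantor measure}

After a translation, $\mu=\mu_{1/4}$ is generated by $R=4$ and $B=\{0,2\}$.
Then $e_\lambda\circ\sigma=e_{4\lambda}$ for $\lambda\in\Z$. The product formula
$\int e_\lambda=\prod_{j\ge1}\frac12(1+e_\lambda(2\cdot4^{-j}))$ shows that
$\int e_\lambda=0$ exactly when $\lambda$ is $4^j$ times an odd integer,
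$j\ge0$.

The next lemma is a form of the argument of Stein \cite{St61} and Sawyer
\cite{Saw66}.

\begin{lem}\label{lem:glue}
Let $1<p\le2$, and let $\mathcal F$ be a family of pairs $(g,\Theta)$ of
continuous functions on $K$, with $\Theta\ge0$, closed under multiplication by
positive scalars. Suppose that no bound
$\|\Theta\|_{L^{p,\infty}}\le C\|g\|_p$ holds on $\mathcal F$. Then there are
$(g_i,\Theta_i)\in\mathcal F$ with the following property. Whenever $m_i$
increases fast enough, $\sup_i\Theta_i\circ\sigma^{m_i}=\infty$ a.e., and for
some choice of signs a subsequence of the partial sums of
$\sum_i\pm g_i\circ\sigma^{m_i}$ converges in $L^p(\mu)$.
\end{lem}

\begin{proof}
For each $j\ge1$ choose a pair such that $E=\{\Theta>j\}$ satisfies
$\|g\|_p^p<2^{-j}|E|$, and list it $\lceil1/|E|\rceil$ times. The resulting
sequence has $\sum\|g_i\|_p^p<\infty$ and $\sum|E_i|=\infty$. Each open set
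$E_i$ contains a finite union $E_i'$ of cylinders with $|E_i'|\ge|E_i|/2$. If
$m_i$ increases fast enough, the sets $\sigma^{-m_i}E_i'$ are independent, and
the Borel--Cantelli lemma gives the first claim.

For random signs, the expectation of $\|\sum\pm g_i\circ\sigma^{m_i}\|_p^p$
over any finite set of indices is at most the corresponding sum
$\sum\|g_i\|_p^p$, because $p\le2$. So the series converges in $L^p$ of the
product space, which gives the second claim.
\end{proof}

\subsection{Dilations}

We use the transfer operator of \cite{DHS14}, together with the known relation
between completeness and cycles \cite{LW02}.

\begin{prop}\label{prop:growth}
Let $\tau\ge3$ be odd, let $\tau\Lambda_4$ be a spectrum, and let
$L=\{0,\tau\}$. There is $\gamma>1$ such that $\|D_n\|_1\ge c\gamma^n$ for
infinitely many $n$.
\end{prop}

\begin{proof}
Let $a=\pi\tau/2$ and $X=\pi\tau K$. Then
$X=\frac14X\cup(a+\frac14X)\subset[0,4a/3]$. Define a positive operator on
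$C(X)$ by
\[
\cL h(4v)=|\cos v|\,h(v)+|\sin v|\,h(v+a)\qquad(4v\in X).
\]
The product formula for $D_n$ gives
$\|D_n\|_1=\int\cL^n1(\pi\tau y)\dd\mu(y)$.

{\it Step 1: paths to the origin.} Starting from $u\in X\setminus\{0\}$, move
to $u/4$ if $\cos(u/4)\ne0$, and to $u/4+a$ otherwise. Each move has positive
weight in $\cL$. We claim that the second kind of move occurs only finitely
often, so that the path tends to $0$ through nonzero points.

If not, every point of the path has the form $2\pi m_j$ with $m_j\in\Z$, and
$4m_{j+1}=m_j+\tau\epsilon_j$, where $\epsilon_j\in\{0,1\}$ equals $1$
infinitely often. Let $\lambda\in\Lambda_4$, and let $j\ge0$ be the first index
at which its base-$4$ digit differs from $\epsilon_j$. Then $m_0+\tau\lambda$
is $4^j$ times an odd integer. So $e_{-m_0}$ is orthogonal to every
$e_{\tau\lambda}$, contrary to completeness. The same argument with
$m_j=\epsilon_j=1$ shows that $\tau\ne3$.

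{\it Step 2: a subinvariant function.} We construct $h\in C(X)$ with
$cu\le h(u)\le Cu$ such that $g=\cL h-h$ satisfies
\begin{equation}\label{eq:sub}
g\ge0\ \text{ on }X,\qquad g(u)\ge cu\ \text{ for small }u\in X.
\end{equation}

Case A: $\tau\ge9$. Let $h(u)$ be $u/\pi$ on $[0,\pi]$, $1$ on $[\pi,4\pi]$,
and $1+\frac14|\sin u|$ for $u\ge4\pi$. Since $a>4\pi$,
\[
\cL h(4v)=|\cos v|\,h(v)+|\sin v|+\tfrac18|\sin2v|.
\]
For $v\ge\pi$, put $z=|\sin2v|$. Then
\[
\cL h(4v)\ge\sqrt{1+z}+\frac z8\ge1+\frac z2\ge h(4v).
\]
For $\pi/4\le v\le\pi$, the required bound $\cL h(4v)\ge1$ follows from
\[
\frac v\pi+\frac{\sin v}4\ge\tan\frac{|v-\pi/2|}2.
\]
Here the left side is concave, the right side is convex, and the inequality
holds at both endpoints, strictly at $\pi/4$. On $[0,\pi/4]$, the expression
for $g(4v)$ is concave, zero at $0$ and positive at $\pi/4$. This proves
\eqref{eq:sub}.

Case B: $\tau\in\{5,7\}$. Let $\chi(u)=\sin(u/4)+0.08\,u\cos(u/4)$. The set $X$
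is covered by the three intervals in the definition
\[
h(u)=\begin{cases}
0.32\,u,&0\le u\le a/12,\\
\chi(u),&a/4\le u\le a/3,\\
1,&a\le u\le4a/3.
\end{cases}
\]
Let $4v\in X$. If $4v$ lies in the first interval, then $v<0.23$, and
$\cL h(4v)=0.32\,v\cos v+\sin v\ge1.3\,v$, while $h(4v)=1.28\,v$. In the second
interval $\cL h=h$. If $4v$ lies in the third, then
\[
v\in\Bigl[\frac a4,\frac{13a}{48}\Bigr]\cup\Bigl[\frac{5a}{16},\frac a3\Bigr]
\subset\Bigl[\frac\pi2,\frac{91\pi}{96}\Bigr]\cup
\Bigl[\frac{35\pi}{32},\frac{3\pi}2\Bigr],
\]
and $\cL h(4v)\ge1$ follows from $\chi(v)\ge\tan(\pi/4-|v-\pi|/2)$. On each of
the last two intervals $\chi$ is concave and the tangent is convex, so it is
enough to check the endpoints. At $\pi/2$ and $3\pi/2$ the tangent vanishes. At
$91\pi/96$ the two sides are $0.852\ldots$ and $0.848\ldots$, and at $35\pi/32$
they are $0.93\ldots$ and $0.74\ldots$. So \eqref{eq:sub} holds again.

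{\it Step 3: growth.} By Step 1 and \eqref{eq:sub}, for each nonzero $u\in X$
there is $j$ with $\cL^jg(u)>0$. Use \eqref{eq:sub} near $0$ and compactness
away from $0$. We obtain $m$ and $\epsilon>0$ such that
$\cL^mh-h=\sum_{j<m}\cL^jg\ge\epsilon h$ on $X$. Hence
$\cL^{im}1\ge c(1+\epsilon)^ih$ for all $i$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}{\rm(i)}]
By conjugation we may take $\tau>0$. For $n$ as in
Proposition~\ref{prop:growth}, choose $g$ with $|g|\le1$ and
$S_ng(0)=\|D_n\|_1$. The function $S_ng$ has Lipschitz constant at most $C8^n$.
So $|S_ng|\ge c\gamma^n-C$ on $I_{2n}(0)$, a set of measure $4^{-n}$. Fix
$2<r<\infty$ with $4^{1/r}<\gamma$. The $S_n$ are not uniformly bounded on
$L^r$, and by duality not on $L^{r'}$. They are contractions on $L^2$, so by
interpolation they are not uniformly of weak type $(p,p)$ for any $1<p<r'$.

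Fix such a $p$. Polynomials are dense in $L^p$ and $S_n1=1$. So
Lemma~\ref{lem:glue} applies to the pairs $(g,|S_ng|)$, where $n\ge0$ and $g$
is a polynomial of mean zero. Let $(g_i,|S_{n_i}g_i|)$ be the pairs it
provides. Since $\psi_m\circ\sigma=\psi_{2m}$, we can choose the $m_i$ so that
$m_{i+1}\ge m_i+n_i$ and the indices occurring in $g_i\circ\sigma^{m_i}$ lie in
$[2^{m_i},2^{m_{i+1}})$. The limit $f\in L^p(\mu)$ given by the lemma satisfies
\[
(S_{m_i+n_i}-S_{m_i})f=\pm(S_{n_i}g_i)\circ\sigma^{m_i}.
\]
Hence $S^*f=\infty$ a.e.
\end{proof}

\subsection{Divergence for a square integrable function}

We change the order of the frequencies by inserting high digits, in the manner
of the spectra of \cite{DHS09}. Let $\Lambda^{(n)}=\Lambda_4\cap[0,4^n)$. The
unitarity of the matrix $2^{-n/2}(\psi_m(x_v))$ shows that $L^2(\mu)$ is the
orthogonal sum of the spaces $e_\lambda\cdot(L^2(\mu)\circ\sigma^n)$,
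$\lambda\in\Lambda^{(n)}$. Also
$\Lambda_4=\{0\}\cup\bigcup_{m\ge0}4^m(1+4\Lambda_4)$. Consequently, if
$\Gamma_\lambda$ and $\Gamma^m$ are any spectra contained in $\Z$, then so are
\begin{equation}\label{eq:spectra}
\bigcup_{\lambda\in\Lambda^{(n)}}(\lambda+4^n\Gamma_\lambda)
\qquad\text{and}\qquad
\{0\}\cup\bigcup_{m\ge0}4^m(1+4\Gamma^m).
\end{equation}
Indeed, the closed span of the exponentials in each piece does not depend on
which spectrum is inserted.

\begin{proof}[Proof of Theorem~\ref{thm:neg}{\rm(ii)}]
We use the theorem of Olevskii \cite{Ole61} and Ulyanov \cite{Uly61}: every
complete orthonormal system in real $L^2[0,1]$ has a rearrangement for which
some series with square summable coefficients diverges a.e. It implies that
for every $M$ there are distinct $\gamma_1,\dots,\gamma_k\in\Lambda_4$ and
coefficients $a_i$ such that
\[
\sum_i|a_i|^2=1,\qquad
\Bigl\|\max_j\Bigl|\sum_{i\le j}a_ie_{\gamma_i}\Bigr|\Bigr\|_1>M.
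\]
Otherwise a maximal inequality would hold for every ordering of
$\{e_\lambda,\sqrt{-1}\,e_\lambda:\lambda\in\Lambda_4\}$, and all square
summable series in this system would converge a.e. But, on taking real and
imaginary parts and normalizing, this is a complete real orthonormal system on
$K\times\{0,1\}$, a probability space isomorphic to $[0,1]$.

Choose $n$ with all $\gamma_i\in\Lambda^{(n)}$. For $r\ge n$ put
$\gamma_i'=\gamma_i+2\cdot4^{r+i}$. These numbers increase with $i$. They lie
in a spectrum $\Gamma'$ of non-negative integers, obtained from the first
construction in \eqref{eq:spectra} with translates of $\Lambda_4$.

The function $e_{2\cdot4^{r+i}}=e_2\circ\sigma^{r+i}$ has mean
$\kappa=\int e_2\ne0$ on every level-$r$ cylinder. So the conditional
expectation of $e_{\gamma_i'}$ on these cylinders tends uniformly to
$\kappa e_{\gamma_i}$ as $r\to\infty$. By Jensen's inequality, for large $r$,
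\[
\Bigl\|\max_j\Bigl|\sum_{i\le j}a_ie_{\gamma_i'}\Bigr|\Bigr\|_1>|\kappa|M.
\]
Let $g=\sum_ia_ie_{1+4\gamma_i'}$, and let $\Theta$ be the maximum modulus of
its partial sums in increasing order of frequency. Since $\sigma$ preserves
$\mu$, we have $\|g\|_2=1$ and
$2\|\Theta\|_{L^{2,\infty}}\ge\|\Theta\|_1>|\kappa|M$.

Apply Lemma~\ref{lem:glue} with $p=2$ to the positive multiples of these
pairs. We get pairs $(g_i,\Theta_i)$, with associated spectra $\Gamma_i'$. Take
$m_i$ increasing so fast that all frequencies of $g_i\circ\sigma^{m_i}$ are
less than $4^{m_{i+1}}$, and let $f\in L^2(\mu)$ be the limit given by the
lemma. Let $\Gamma$ be the second spectrum in \eqref{eq:spectra}, with
$\Gamma^{m_i}=\Gamma_i'$ and $\Gamma^m=\Lambda_4$ for all other $m$. The
expansion of $f$ with respect to $\Gamma$, in increasing order, consists of the
successive blocks $\pm g_i\circ\sigma^{m_i}$. So the supremum of the moduli of
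its partial sums is at least $\frac12\sup_i\Theta_i\circ\sigma^{m_i}$, which is
infinite a.e.
\end{proof}

\end{document}
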